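# Infinitely many concordance classes with the same integer surgery, and many knots with the same rational surgeries

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every integer $n\neq0$ we construct infinitely many hyperbolic knots that have the same $n$-surgery, and even the same $n$-trace, and that are linearly independent in the topological concordance group. For every rational $r\neq0$ we construct arbitrarily large finite families of linearly independent hyperbolic knots with the same $r$-surgery. We also show that arbitrarily many knots can share arbitrarily many surgeries at once.

## 1. Introduction

Write $K(r)$ for $r$-surgery on a knot $K\subset S^3$. For $n\in\mathbb Z$, the *$n$-trace* of $K$ is $B^4$ with an $n$-framed 2-handle attached along $K$. Its boundary is $K(n)$. Two manifolds are "the same", written $\cong$, if they are orientation-preservingly diffeomorphic.

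### Previous results

*Infinite families.* Extending work of Osoinach [Os], Luecke and Osoinach [LO] proved that for each integer $n$ infinitely many hyperbolic knots have the same $n$-surgery. Abe, Jong, Luecke and Osoinach [AJLO] found infinitely many knots with the same $n$-trace.

*Concordance.* Yasui [Ya] found pairs of smoothly non-concordant knots with the same 0-surgery, and Miller and Piccirillo [MP] found such pairs with the same 0-trace. Non-concordant pairs with the same $n$-trace were found by Hirano [Hi] for odd $n$, and by Kegel and Motegi [KM] for all $n\ne0$. In [KM] the difference of the two knots has infinite order in topological concordance, and the class of one of them can be prescribed.

*Rational slopes.* Following Brakes [Br], Livingston [Li] found arbitrarily many knots with the same $1/q$-surgery. Kawauchi [Ka3] treated the slopes $p/q$ with $p\equiv1 \pmod q$. For an arbitrary rational slope, Hayden, Piccirillo and Wakelin [HPW] found two knots with the same surgery.

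*Several slopes.* Kegel and Piccirillo [KP] found pairs of knots sharing four surgeries. They conjectured that there is no bound on the number of slopes that two distinct knots can share.

### New results

**Theorem A.** *For every integer $n\neq0$ there are hyperbolic knots $K_1,K_2,\dots$ in $S^3$ with the following properties.*

1. *They all have the same $n$-trace, and their common $n$-surgery is hyperbolic.*
2. *Their Alexander polynomials are*
$$\Delta_{K_m}(t)=1-2\,(2-t-t^{-1})(2-t^{a_m}-t^{-a_m}),$$
*where $a_0=a_1=1$ and $a_{m+1}=(|n|+2)a_m-a_{m-1}$.*
3. *They are linearly independent in the algebraic concordance group, and hence in the topological and smooth concordance groups.*

So for $n\ne 0$, "distinct" in the existence theorems of [LO] and [AJLO] can be replaced by "linearly independent in concordance". The pairs of [Hi] and [KM] become infinite families.

**Theorem B.** *For every rational $r\neq0$ and every $N\geq2$ there are $N$ hyperbolic knots, linearly independent in the algebraic concordance group, whose $r$-surgeries are all the same hyperbolic manifold.*

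Together with [Os] for $r=0$, this shows that for every rational $r$ the map $K\mapsto K(r)$ has arbitrarily large fibres.

**Theorem C.** *For any nonzero integers $q_1,\dots,q_k$ and any $N$, there are $N$ distinct knots that have the same $1/q_j$-surgery for every $j$.*

This proves that there is no bound on the number of shared slopes. The sharper form of the conjecture in [KP], which requires all the slopes to be integers, is not settled here.

Two restrictions in these statements are necessary.

- The slope $0$ must be excluded from Theorems A and B. The manifold $K(0)$ determines the Levine–Tristram signatures of $K$, and hence its algebraic concordance class modulo torsion.
- Theorem B cannot hold with $N=\infty$ for all $r$. By Cooper and Lackenby [CL], a given manifold is $p/q$-surgery with $|q|>22$ on only finitely many hyperbolic knots.

*Sources of ideas.* The construction for Theorem A is an open book version of the band-sum constructions in [AJLO]. Theorem B combines the Brunnian idea of [Li] and [Ka3] with the use of dual knots emphasised in [HPW]. Theorem C starts from the observation, going back to [Br], that $1/q$-surgery on a Whitehead double is a splice.

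## 2. Tools

### 2.1. Alexander polynomials and signatures

Alexander polynomials are normalised to be symmetric with $\Delta(1)=1$. They are then real on the unit circle.

Let $X^0$ be the exterior of the unknot. For null-homologous knots $\gamma,\gamma'\subset X^0$ with chosen lifts to the infinite cyclic cover $\mathbb R\times D^2$, put
$$\langle\gamma,\gamma'\rangle=\sum_j \operatorname{lk}(\tilde\gamma,t^j\tilde\gamma')\,t^j .$$
The self-pairing is defined using the Seifert push-off. It is symmetric and vanishes at $t=1$.

Suppose the $\gamma_i\subset X^0$ are null-homologous, have pairwise linking number zero, and $1/k_i$-surgery on them turns $X^0$ into the exterior of a knot $K\subset S^3$ with the same meridian. Then the longitude is unchanged, and the surgery presentation of the Alexander module [Ro, Chapter 7] gives
$$\Delta_K=\det\big(\delta_{ij}+k_i\langle\gamma_i,\gamma_j\rangle\big).\tag{1}$$

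**Lemma 2.1.** *Let $K_1,K_2,\dots$ be a finite or infinite sequence of knots. Suppose each $\Delta_{K_i}$ changes sign at a point $\omega_i$ of the unit circle at which no $\Delta_{K_j}$ with $j>i$ vanishes. Then the knots are linearly independent in the algebraic concordance group.*

*Proof.* The jump of the Levine–Tristram signature $\sigma_K$ at a point $\omega$ is a homomorphism on this group [Le]. It is zero if $\Delta_K(\omega)\neq0$. It is nonzero if $\Delta_K$ changes sign at $\omega$, because away from its zeros $\Delta_K$ has sign $(-1)^{\sigma_K/2}$. Given a nontrivial linear combination, let $i$ be the least index with nonzero coefficient. The jump of the combination at $\omega_i$ is nonzero. ∎

### 2.2. Hyperbolicity

Call a compact oriented 3-manifold *simple* if it is irreducible and boundary-irreducible and has no essential annulus or torus. We use two existence theorems.

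**Myers's theorem** [My, Theorem 1.1]. *Let $W$ be a compact connected oriented 3-manifold. Let $\tau\subset W$ be a nonempty proper 1-manifold meeting each sphere in $\partial W$ in at least two points. Then $\tau$ is homotopic rel boundary to a 1-manifold with simple exterior.*

**Kawauchi's theorem** ([Ka2, Theorem 1.1], with the properties of imitation maps from [Ka1]). *Let $(W,\tau)$ be as above, with each sphere in $\partial W$ met in at least three points. There are a proper 1-manifold $\tau^*\subset W$ and a map $f\colon(W,\tau^*)\to(W,\tau)$, equal to the identity on $\partial W$, such that:*

- **(K1)** *The exterior $E(\tau^*)$ is hyperbolic, with its non-torus boundary totally geodesic. In particular it is simple.*
- **(K2)** *The map $f$ is a diffeomorphism on tubular neighbourhoods. It restricts to a map $E(\tau^*)\to E(\tau)$ that induces homology isomorphisms over every covering space of $E(\tau)$.*
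- **(K3)** *After any one component of $\tau$ and its preimage are forgotten, $f$ is homotopic rel $\partial W$ to a diffeomorphism of pairs.*

We call $\tau^*$ an *imitation* of $\tau$. Suppose $E(\tau)$ is embedded in a knot exterior and we replace it by $E(\tau^*)$. By (K2) and the Mayer–Vietoris sequence, this changes neither the longitude nor the Alexander polynomial.

The following is a standard gluing argument.

**Lemma 2.2.** *Let $E$ and $E'$ be simple manifolds glued along their common connected boundary $G$, of genus at least two. Let $v_1,\dots,v_k$, with $k\ge0$, be disjoint curves on $G$ with connected complement. Drill out the $v_j$, and refill any subset of them along slopes different from the framing given by $G$. The result is hyperbolic.*

*Proof.* Let $S$ be $G$ cut along the $v_j$, so $\chi(S)<0$. The manifold is $E\cup R\cup E'$, where
$$R=(S\times I)\cup V_1\cup\dots\cup V_k .$$
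Each $V_j$ is a solid torus or $T^2\times I$. It is attached to $\partial S\times I$ along two parallel annuli, which are incompressible in $V_j$ by the hypothesis on slopes. Hence $R$ is irreducible. By the normal form theorem for graphs of groups, both copies of $G$ in $\partial R$ are $\pi_1$-injective in $R$. So the whole manifold is Haken.

An incompressible torus can be isotoped into $R$, because $E$ and $E'$ are simple. An incompressible annulus in $S\times I$ with boundary in $\partial S\times I$ is parallel into $\partial S\times I$, and $S\times I$ contains no incompressible torus. So the torus can be isotoped into some $V_j$, and it is boundary-parallel.

The manifold is not Seifert fibred, since otherwise $\partial E$ would be horizontal and $E$ would be an $I$-bundle. Thurston's hyperbolisation theorem now applies. ∎

### 2.3. Brunnian curves

**Lemma 2.3.** *Let $y_0,\dots,y_N$ be oriented essential curves on distinct boundary tori of a connected oriented 3-manifold $W$, and let $u$ be a word in the $y_j$. There is a knot $c\subset W$ representing $u$, for some choice of base paths, with the following property. If $u$ becomes trivial on setting $y_j=1$, then $c$ bounds a disc in the Dehn filling of $W$ along $y_j$.*

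*Proof.* Join collar annuli on the $y_j$ to a small disc by disjoint bands. This gives a planar surface $D\subset W$ whose inner boundary curves are the $y_j$. Thicken it to $D\times[0,1]$.

Represent $u$ by a loop $\gamma\colon[0,1]\to D$ that is based at the inner edge of a collar of the outer boundary and otherwise avoids that collar. Let $c$ be the arc $\{(\gamma(s),s)\}$, closed up by a standard arc running over the collar.

Filling along $y_j$ caps off a hole of $D\times[0,1]$. A null-homotopy of $\gamma$ in the capped surface gives an isotopy from $c$ to the knot associated with the constant loop, and that knot bounds a disc. ∎

## 3. Proof of Theorem A

We first build the common surgered manifold $M$, and then find in it infinitely many curves with $S^3$-surgeries.

### Step 1. An open book for $n$-surgery on the unknot

Let $\Sigma$ be a torus with one boundary component. Let $a,b\subset\Sigma$ be curves meeting once, with Dehn twists $t_a,t_b$. For $\epsilon=\pm1$ let $Y$ be the open book $(\Sigma,t_a^\epsilon)$.

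This open book is a Hopf stabilisation of the one whose page is an annulus around $b$ and whose monodromy is the identity. Hence $Y=S^1\times S^2$, and a copy of $b$ on a page is $S^1\times\{\mathrm{pt}\}$. Its exterior $X^0$ is a solid torus. Regard $X^0$ as the exterior of the unknot, with meridian $\mu$ the page framing of $b$ and longitude $\lambda$ the meridian of $b$.

Let $L$ be the filling of $X^0$ along $n\mu+\lambda$. This surgery on $b$ inserts $t_b^k$ into the monodromy, where $k=\pm n$ and the sign does not depend on $\epsilon$. The core of the surgery is again $b$ on a page, with page framing $\mu$.

On $H_1(\Sigma)$, the product $t_a^\epsilon t_b^k$ has trace $2-\epsilon k$. Choose $\epsilon$ so that this equals $|n|+2$. We can then write
$$L=\Big(\Sigma\times\mathbb R\big/(x,s+4)\sim(\varphi(x),s)\Big)\cup N(\delta),\qquad \operatorname{tr}\varphi_*=|n|+2,$$
where $\delta$ is the binding and $X^0$ is the exterior of $b\times\{0\}$.

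The map $F(x,s)=(\varphi(x),s)$, extended by the identity on $N(\delta)$, is an orientation-preserving diffeomorphism of $L$. Put
$$v_m=\varphi^m(b)\times\{0\}=F^m(v_0),$$
and let $X^0_m$ be the exterior of $v_m$ in $L$. Via $F^m$, each $X_m^0$ is the exterior of the unknot. Its meridian is the page framing of $v_m$, and its slope $n$ is the meridian of $v_m$.

### Step 2. The manifold $M$

Let $H=\Sigma\times[1,2]\subset L$, and split it into halves $H_1=\Sigma\times[1,\frac32]$ and $H_2=\Sigma\times[\frac32,2]$. Capping off $\Sigma$ with a disc exhibits each $H_i$ as the exterior of a vertical arc in $T^2\times I$.

Let $\delta_1,\delta_2\subset H_1$ be parallel copies of $\partial\Sigma$, pushed slightly inward, at two different heights. They bound disjoint discs in $T^2\times I$. Join $\delta_1$ to $-\delta_2$ by a band in $H_1$ that avoids the interiors of these discs. Choose its core to differ from a vertical segment by a loop homologous to $b$.

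The resulting knot $c$ is null-homologous in $H_1$ and bounds a disc in $T^2\times I$. Perform $\pm\frac12$-surgery on $c$, with the sign to be fixed in Step 5. This does not change $T^2\times I$ rel boundary. So the surgered $H_1$ is again the exterior of an arc in $T^2\times I$.

Let $E_1$ be the exterior of an imitation of this arc, and let $E_2$ be the exterior of an imitation of the vertical arc. Define $M$ by replacing each $H_i\subset L$ by $E_i$, and put $C=E_1\cup E_2\subset M$. By construction:

$(*)$ Attaching a 2-handle along $\partial\Sigma\times[1,2]$ turns both $H$ and $C$ into $T^2\times I$, compatibly with the identification of their boundaries.

### Step 3. The knots and their traces

Let $v$ be a nonseparating curve on a page disjoint from $H$. Write $L(v)$ and $M(v)$ for the page-framed surgeries on $v$.

In these manifolds, cutting that page along $v$ and adding two meridian discs of the new solid torus produces a disc. Extend it by an annulus in $N(\delta)$ to a disc $D$ with boundary $\partial\Sigma\times\{\frac32\}$. A neighbourhood $N(D)$ is a 2-handle as in $(*)$. Therefore
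$$M(v)\cong L(v),\ \text{ by a map that is the identity outside } C\cup N(D).\tag{2}$$
In particular, this map is the identity near any curve in the interior of another page disjoint from $H$.

By (2), $M(v_m)\cong L(v_m)=S^3$. Let $K_m\subset S^3$ be the core of this surgery. Its exterior $X_m$ is the exterior of $v_m$ in $M$. It is obtained from $X_m^0$ by the surgery on $c$ and by passing to imitations. Neither operation changes the longitude, so
$$K_m(n)\cong M .$$

Turned upside down, the $n$-trace of $K_m$ consists of $M\times I$, a 2-handle attached along $v_m$ with the page framing, and a 4-handle. We compare consecutive traces by a familiar cancellation argument (compare [MaP]).

The curve $v_{m+1}=\varphi^m(b)\times\{4\}$ is isotopic, through pages disjoint from $H$, to $v'=\varphi^m(b)\times\{3\}$. Let $V$ be $M\times I$ with page-framed 2-handles attached along both $v_m$ and $v'$.

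In $L$, these two curves cobound the annulus $\varphi^m(b)\times[0,3]$, which induces their page framings. So after surgery on either one, the other is a 0-framed unknot in $S^3$. By (2), the same holds with $M$ in place of $L$.

Thus the upper boundary of $V$ is $S^1\times S^2$, and either 2-handle can be cancelled by a 3-handle. It follows that the traces of $K_m$ and $K_{m+1}$ both have the form $V\cup(S^1\times B^3)$. Every diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$ [LP]. So the two traces are diffeomorphic by a map that is the identity on $M$.

### Step 4. Hyperbolicity

The complement of $E_2$ in $M$ is obtained from $E_1$ by attaching a product $\Sigma\times I$ along one end, and then the solid torus $N(\delta)$ along a longitudinal annulus. It is therefore homeomorphic to $E_1$.

So $M$ is the union of two simple manifolds along the genus two surface $G=\partial E_2$. Each $v_m$ is isotopic through pages to a nonseparating curve on $G$. By Lemma 2.2, $M$ and all the $X_m$ are hyperbolic. This proves part 1.

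### Step 5. Alexander polynomials

Let $\kappa=\langle\delta,\delta\rangle$, computed in $X^0$. Since $F$ fixes $\delta$, the same polynomial is obtained in every $X_m^0$. We claim that
$$\kappa=\pm(2-t-t^{-1}).\tag{3}$$

The infinite cyclic cover of $X^0$ lies in the infinite cyclic cover $\mathbb R\times S^2$ of $Y$. Let $Y_0$ be the 0-surgery on $\delta\subset Y$. The corresponding cover of $Y_0$ has first homology $\mathbb Z[t^{\pm1}]/(\kappa)$.

On the other hand, $Y_0$ is the torus bundle with monodromy $t_a^\epsilon$, so $\pi_1(Y_0)$ is the integral Heisenberg group. The kernel of any surjection from this group to $\mathbb Z$ is $\mathbb Z^2$, and $t$ acts on it unipotently. Hence $\kappa$ equals $(t-1)^2$ up to a unit. Symmetry of $\kappa$ gives (3).

Let $\ell_m\colon H_1(\Sigma)=H_1(H)\to H_1(X_m^0)=\mathbb Z$ be induced by inclusion, and put $a_m=\ell_m(b)$. Using $F^m$, we have $a_m=\ell_0(\varphi_*^{-m}b)$.

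In $X^0$, the curve $b\times\{1\}$ slides down to a page push-off of $v_0$. The curve $\varphi^{-1}(b)\times\{1\}$ slides up to one. So $a_0=a_1=1$. The Cayley–Hamilton theorem gives
$$a_{m+1}=(|n|+2)a_m-a_{m-1}.$$

In the infinite cyclic cover of $X_m^0$, a lift of $c$ is a band sum of $\tilde\delta_1$ and $-t^{a_m}\tilde\delta_2$, where $\tilde\delta_1,\tilde\delta_2$ are parallel lifts. The curves $\delta_1,\delta_2$ are Seifert-framed parallel copies of $\delta$, so $\langle\delta_i,\delta_j\rangle=\kappa$ for all $i,j$. Hence
$$\langle c,c\rangle=(1-t^{a_m})(1-t^{-a_m})\,\kappa .$$
Here the nonconstant coefficients agree by bilinearity of linking numbers. The constant coefficients then agree because both sides vanish at $t=1$.

By (1) and (K2), $\Delta_{K_m}=1\pm2\langle c,c\rangle$, where the sign is that of the surgery on $c$. Choose it opposite to the sign in (3). This proves part 2.

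### Step 6. Independence

We have $1=a_1<a_2<\cdots$. On the unit circle,
$$\Delta_{K_m}(\omega)=1-2\,|1-\omega|^2\,|1-\omega^{a_m}|^2 .$$
This is positive at $\omega=1$. It is negative at any solution of $\omega^{a_m}=-1$ with $\operatorname{Re}\omega\le0$, and such a solution exists. So each $\Delta_{K_m}$ changes sign on the circle.

Suppose $\Delta_{K_m}$ and $\Delta_{K_{m'}}$, with $1\le m<m'$, have a common zero $\omega$ on the circle. Then $|1-\omega^{a_m}|=|1-\omega^{a_{m'}}|$. Hence $\omega^{a_m}=\omega^{\pm a_{m'}}$, and $\omega$ is a root of unity. The equation $\Delta_{K_m}(\omega)=0$ then makes $\frac12$ an algebraic integer, which is absurd.

Lemma 2.1 gives part 3. ∎

## 4. Proof of Theorem B

Write $r=p/q$ in lowest terms, with $p\ne0$ and $q\ge1$.

A *system* is a compact oriented 3-manifold $Z$ with boundary tori $T_1,\dots,T_N$ and slopes $\mu_j,\rho_j$ on each $T_j$, subject to the following condition. For each $i$, filling along all $\rho_j$ with $j\neq i$ gives the exterior of a knot $K_i\subset S^3$, for which $\mu_i$ is the meridian and $\rho_i$ is the slope $r$.

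All the knots of a system have the same $r$-surgery, namely $Z(\rho_1,\dots,\rho_N)$. We start with a trivial system and modify it twice. Each modification disappears when any one $\mu_i$ is filled.

### Step 1. A system of unknots

On the boundary of the exterior of the unknot $U$, put $\rho=p\mu+q\lambda$. Choose $\nu=p'\mu+q'\lambda$ with $pq'-qp'=1$, so that $\mu=q'\rho-q\nu$. We may change $p'$ by multiples of $p\neq0$, so we can arrange that
$$w:=-qp'\geq2 .$$

Parametrise the filling torus of $U(r)$ as $D^2\times S^1$, with $\partial D^2=\rho$ and $\{\mathrm{pt}\}\times S^1=\nu$. Choose disjoint discs $D_1,\dots,D_N$ in the interior of $D^2$. Let $Z_0$ be $U(r)$ with the interiors of the $D_j\times S^1$ removed.

On $T_j=\partial D_j\times S^1$, let $\rho_j=\partial D_j$, let $\nu_j$ be the circle factor, and let $\mu_j=q'\rho_j-q\nu_j$.

Filling all $\rho_j$ with $j\ne i$ gives a manifold $X_i^0$, which is the exterior of $U$ with a collar added. So $Z_0$ is a system of unknots. In $H_1(X^0_i)=\mathbb Z$ we have
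$$[\mu_i]=1,\qquad [\mu_j]=-q[\nu]=w\quad(j\neq i).\tag{4}$$

### Step 2. Making the knots independent

Let $e$ be an unknot in a small ball in $Z_0$, with meridian $x$. Apply Lemma 2.3 to the exterior of $e$ in $Z_0$ and the word
$$u=[\cdots[[[x,g],\mu_1],\mu_2],\dots,\mu_N],\qquad g=\mu_1\mu_2^2\cdots\mu_N^N .$$
We obtain a null-homologous knot $c$ such that $c\cup e$ is a trivial link in $Z_0(\mu_i)$, for each $i$.

Let $Z_1$ be the result of $1$-surgery on $c$ and $1/m$-surgery on $e$, where $m$ is a large positive integer. Then $Z_1(\mu_i)\cong Z_0(\mu_i)$ rel boundary for each $i$. Longitudes are unchanged by §2.1, so $Z_1$ is a system. Let $\Delta_i$ be the Alexander polynomial of its $i$-th knot.

In $X_i^0$ put $\eta_i=\langle c,c\rangle$ and $\theta_i=\langle c,e\rangle$. These do not depend on $m$. Since $e$ bounds a disc, $\langle e,e\rangle=0$. So (1) gives
$$\Delta_i(t)=1+\eta_i(t)-m\,\theta_i(t)\theta_i(t^{-1}),\qquad \eta_i(1)=0 .$$

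In the infinite cyclic cover of $X_i^0$, the complement of the lifts of $e$ has first homology freely generated over $\mathbb Z[t^{\pm1}]$ by a lift of $x$. Up to a unit, $\theta_i$ is the class of $\tilde c$ in this module. Taking a commutator with a loop of class $h\in H_1(X_i^0)$ multiplies a class by $1-t^h$, again up to a unit. By (4), up to a unit,
$$\theta_i=(1-t^{d_i})(1-t)(1-t^w)^{N-1},\qquad d_i=i+w\Big(\tfrac{N(N+1)}2-i\Big).$$

Put $B_i=d_iw^{N-1}$. Since $w\geq2$, we have $B_1>\dots>B_N>1$. As $\alpha\to0$,
$$|\theta_i(e^{\sqrt{-1}\,\alpha})|^2=B_i^2\alpha^{2N+2}(1+o(1)).$$
Substitute $\alpha=(s/m)^{1/(2N+2)}$. As $m\to\infty$,
$$\Delta_i(e^{\sqrt{-1}\,\alpha})\longrightarrow1-sB_i^2\qquad\text{uniformly for } s\in[0,1].$$

The limit changes sign at $s=B_i^{-2}$, where the limits for all $j>i$ are positive. So for large $m$ the polynomials $\Delta_1,\dots,\Delta_N$ satisfy the hypothesis of Lemma 2.1. Fix such an $m$.

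### Step 3. Making the knots hyperbolic

Remove a small open ball from $Z_1$, and join the resulting sphere to each $T_j$ by an arc. By Myers's theorem, we can choose these $N\ge2$ arcs to have simple exterior $E$. Its boundary is connected of genus $N$.

In $Z_1(\mu_1,\dots,\mu_N)$, enlarge the small ball along the arcs until it contains a short segment of each of the $N$ cores. We get a ball $B$ meeting the cores in a trivial $N$-string tangle $\tau$. The exterior of the complementary tangle is homeomorphic to $E$.

Replace $\tau$ by an imitation $\tau^*$, and let $Z_2$ be the exterior of the new link. Transfer the slopes $\mu_j,\rho_j$ to $Z_2$ using the map $f$ of Kawauchi's theorem.

Filling $\mu_i$ erases the $i$-th string. So (K3) gives a diffeomorphism $Z_2(\mu_i)\to Z_1(\mu_i)$ that is the identity outside $B$. This diffeomorphism and $f$ both fix $\partial B$ and preserve linking numbers. They therefore match the framings of the remaining strings in the same way, and so the diffeomorphism carries $\rho_j$ to $\rho_j$.

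Hence filling $Z_2$ along $\mu_i$ and all $\rho_j$ with $j\neq i$ gives $S^3$. By (K2), $Z_2$ is a system whose knots have Alexander polynomials $\Delta_1,\dots,\Delta_N$. By Lemma 2.1, these knots are linearly independent.

Finally, $Z_2$ is the union of $E$ and $E(\tau^*)$ along a $2N$-holed sphere. Each $T_j$ consists of two annuli with core $\mu_j$, one in $\partial E$ and one in $\partial E(\tau^*)$. Identifying these annuli in pairs gives a closed manifold $E\cup_G E(\tau^*)$. In it, $Z_2$ is the exterior of $N$ curves on $G$ with connected complement, and their surface framings are the $\mu_j$.

Since $\rho_j\neq\mu_j$, Lemma 2.2 shows that all $N$ knots, and their common $r$-surgery, are hyperbolic. ∎

## 5. Proof of Theorem C

In this section knots are oriented, and $-J$ is $J$ with its orientation reversed. A knot is *invertible* if $J=-J$. The idea is to reglue a knot exterior by $-1$ along a torus, in a place where each prescribed surgery creates a symmetry that undoes the regluing.

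### Step 1. Patterns

To *splice* two link exteriors is to glue them along boundary tori, exchanging meridians and longitudes. Write $\operatorname{Spl}(J,J')$ for the splice of two knot exteriors.

A *pattern* $P$ is an oriented two-component link in $S^3$ whose components, called *in* and *out*, are both unknotted. Splicing the exterior of $J$ to the in-component turns the out-component into a knot $P(J)\subset S^3$, the usual satellite.

Patterns compose by splicing. Let $-P$ be $P$ with its out-component reversed, and let $P^T$ be $P$ with the two roles exchanged. Then
$$\operatorname{Spl}(P(J),J')\cong\operatorname{Spl}(J,P^T(J')),\tag{5}$$
because both sides are $E(J)\cup E(P)\cup E(J')$.

A *block* is a pattern obtained from a hyperbolic three-component Brunnian link by splicing the exterior of a non-invertible knot to one component. We use two kinds of blocks.

*The blocks $\beta_A$.* Splice a non-invertible knot $A$ to one component of the Borromean rings.

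Suppose an orientation-preserving symmetry of the rings permutes the components by $\pi$ and changes their orientations by signs $\epsilon_1,\epsilon_2,\epsilon_3$. Milnor's invariant $\bar\mu(123)=\pm1$ forces
$$\epsilon_1\epsilon_2\epsilon_3=\operatorname{sgn}\pi.\tag{6}$$
All solutions of (6) occur. To see this, realise the rings as the polar curves $\varrho=e^{\cos2\vartheta}$ in the $xy$-, $yz$- and $zx$-planes. Half-turns about the axes reverse two components, and a cyclic permutation of the coordinates permutes the components cyclically. Inversion in the unit sphere, followed by an exchange of two coordinates, transposes two components.

*The block $Q$.* Let $\Lambda_1\cup\Lambda_2$ be the unlink, with meridians $x,y$. Let $\Lambda_3$ be given by Lemma 2.3 for the word $[x,[x,y]]$. The resulting link is Brunnian, its Milnor invariants of length at most three vanish, and $\bar\mu(1123)=\pm1$.

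Replace it by an imitation, which is hyperbolic and Brunnian by (K1) and (K3). By (K2) and Stallings's theorem [St], the Milnor invariants are unchanged. Changing orientations multiplies $\bar\mu(1123)$ by $\epsilon_1^2\epsilon_2\epsilon_3$ [Mi]. So an orientation-preserving symmetry that preserves each component satisfies
$$\epsilon_2\epsilon_3=1.\tag{7}$$

Define $Q$ by splicing a fixed non-invertible hyperbolic knot, say $8_{17}$, to $\Lambda_2$. Its in-component is $\Lambda_1$ and its out-component is $\Lambda_3$. Put $P=Q\circ Q^T$.

### Step 2. Signs

Consider an orientation-preserving diffeomorphism of $S^3$ between two knots built from blocks. We may assume it respects the JSJ decompositions of their exteriors.

On each splicing torus, the meridian and longitude are the slopes that are null-homologous on its two sides. So the diffeomorphism preserves them, up to one common sign for that torus.

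Suppose it carries a block to a copy of the same block, in-torus to in-torus and out-torus to out-torus. It then induces a symmetry of the underlying three-component link. The sign on the third torus is $+$, since the knot spliced there is non-invertible. By (6) and (7):

$(**)$ For $\beta_A$, the in-sign equals the out-sign. For $Q$, the out-sign is $+$. For $Q^T$, the in-sign is $+$.

**Lemma 5.1.** *Let $J,J'$ be nontrivial knots, and let $A$ be non-invertible.*

1. *If $R$ is a block and $R(J)=\pm R(J')$, then $J=\pm J'$.*
2. *$P(J)$ is not invertible.*
3. *$\beta_A(J)$ is invertible if and only if $J$ is invertible or $J=\pm A$.*

*Proof.* The outermost JSJ piece of the exterior of $R(J)$ is the exterior of the three-component link. The unordered pair of unoriented knots spliced to it is an invariant. This proves 1.

For $P(J)$ these two knots are the hyperbolic knot $8_{17}$ and the satellite $Q^T(J)$. They cannot be exchanged, so $(**)$ proves 2.

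If an inversion of $\beta_A(J)$ exchanges the two companions, then $J=\pm A$. Otherwise $(**)$ shows that it inverts $J$.

Conversely, if $J$ is invertible, use the symmetry of the rings that reverses exactly the in- and out-components. If $J=\epsilon A$, use the symmetry that exchanges the two spliced components with signs $(\epsilon,\epsilon)$. By (6) it reverses the out-component. In both cases the symmetry extends over the spliced knot exteriors. ∎

**Lemma 5.2.** *Let $C_1,\dots,C_k$ be nontrivial knots that are distinct as unoriented knots. There are non-invertible knots $A_1,\dots,A_k$ such that the pattern*
$$\Phi=\beta_{A_k}\circ\dots\circ\beta_{A_1}\circ P$$
*sends the $C_j$ to distinct nontrivial invertible knots.*

*Proof.* Put $J_j^0=P(C_j)$. Inductively put $A_i=J_i^{i-1}$ and $J_j^i=\beta_{A_i}(J_j^{i-1})$.

By Lemma 5.1 and induction on $i$, the knots $J_1^i,\dots,J_k^i$ are nontrivial and distinct as unoriented knots, and $J_j^i$ is invertible exactly when $j\leq i$. In particular each $A_i$ is non-invertible, and every $\Phi(C_j)=J_j^k$ is invertible. ∎

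### Step 3. The knots

We may assume the $q_j$ are distinct. Let $\mathrm{Wh}$ be the Whitehead link, regarded as a pattern.

Surgery with slope $1/q_j$ on its out-component turns the in-component into a twist knot $C_j$, without changing its meridian or longitude. The Alexander polynomial of $C_j$ is $1\pm q_j(2-t-t^{-1})$, with a fixed sign. So the $C_j$ are nontrivial and distinct. For every knot $J$,
$$\mathrm{Wh}(J)(1/q_j)\cong\operatorname{Spl}(C_j,J).\tag{8}$$

Choose $d$ with $2^d\geq N$. Apply Lemma 5.2 to the $C_j$ to get $\Phi_1$. Apply it to the knots $\Phi_1(C_j)$ to get $\Phi_2$, and continue up to $\Phi_d$. For $\epsilon\in\{\pm1\}^d$ put
$$\Psi_\epsilon=P\circ(\epsilon_d\Phi_d)\circ\dots\circ(\epsilon_1\Phi_1).$$
When $\Psi_\epsilon$ is applied to $C_j$, each sign acts on an invertible knot. Hence $\Psi_\epsilon(C_j)$ does not depend on $\epsilon$.

Choose a hyperbolic knot $J_0$ whose exterior is not homeomorphic to a JSJ piece of any block used above. Define
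$$K_\epsilon=\mathrm{Wh}\big(\Psi_\epsilon^T(J_0)\big).$$
By (8) and (5),
$$K_\epsilon(1/q_j)\cong\operatorname{Spl}\big(\Psi_\epsilon(C_j),J_0\big),$$
and this does not depend on $\epsilon$.

It remains to distinguish the knots. Suppose $K_\epsilon$ and $K_{\epsilon'}$ are isotopic as unoriented knots. In the JSJ tree of either exterior, the blocks lie along the path from the outermost piece to the unique piece homeomorphic to $E(J_0)$. The induced diffeomorphism preserves this path, so $(**)$ applies to every block on it.

Thus each copy of $P$ has in-sign and out-sign $+$. Consequently each $\Phi_i$ has out-sign $+$. The out-torus of $\Phi_i$ is glued to the in-torus of the next copy of $P$, with sign $\epsilon_i$ in $K_\epsilon$ and with sign $\epsilon_i'$ in $K_{\epsilon'}$. The diffeomorphism has sign $+$ on both sides of this torus, so $\epsilon_i=\epsilon_i'$.

The $2^d\ge N$ knots $K_\epsilon$ are therefore distinct. ∎
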